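# A short proof of the existence of non-constant periodic solutions of $\mathcal Lu=\lambda u+|u|^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampedro proved that $\mathcal Lu=\lambda u+|u|^p$, with $\mathcal L$ a Fourier multiplier of order $2s\ge1$ on the circle, has non-constant even solutions for certain $p$ and $\lambda$. His proof uses global bifurcation theory for Fredholm maps. We give a short elementary proof of a stronger statement that contains all three of his main theorems. It covers every $p>1$ and every $\lambda$ above the eigenvalue of $\cos x$. The argument is steepest descent for the energy, started on an explicit curve in the plane spanned by $1$ and $\cos x$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $s\ge\frac12$. Define
$$
\mathcal Lu=\sum_{n\in\mathbb Z}\ell(n)\,\hat u(n)\,e^{inx},\qquad \ell(n)=|n|^{2s}m(n),
$$
where
$$
m(-n)=m(n)\quad\text{and}\quad 0<m_0\le m(n)\le m_1\qquad\text{for all }n\ne0. \tag{H}
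$$
The choice $m\equiv1$ gives $\mathcal L=(-\Delta)^s$. A *solution* of
$$
\mathcal Lu=\lambda u+|u|^p \tag{1}
$$
is a real function $u\in H^{2s}(\mathbb T)$ that satisfies (1) almost everywhere.

### Known results

The best results I know for (1) are Theorems 1.1–1.3 of Sampedro [10].

* **(S1)** Assume (H), that $m$ is non-decreasing on the positive integers, and that $2\le p<4s+1$. Then (1) has a non-constant even solution for every $\lambda\in(m(1),2^{2s}m(2))$. If $p=2$, it also has one for every $\lambda\in(-2^{2s}m(2),-m(1))$.
* **(S2)** If $m\equiv1$, $\frac12\le s<1$ and $p\ge2$, it has one for every $\lambda\in\bigcup_{k\ge1}(k^{2s},(k+1)^{2s})$.
* **(S3)** If $m\equiv1$, $\frac12\le s<1$ and $p=2$, it has one for every $\lambda>1$, and a strictly positive one for every $\lambda<-1$.

The proof in [10] establishes that the problem is Fredholm and proper, and computes generalized algebraic multiplicities. It then applies the Crandall–Rabinowitz theorem and a global alternative based on the Fitzpatrick–Pejsachowicz–Rabier degree. The necessary a priori bounds come from a Gagliardo–Nirenberg inequality, which is the source of the restriction $p<4s+1$. Result (S2) also needs a blow-up argument and a scaling symmetry.

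Constrained minimization is a simpler method that applies in special cases. Barrios, García-Melián and Quaas [3] used it for $(-\Delta)^s$ with $\lambda$ sufficiently negative. Hur and Johnson [6] and Natali, Le and Pelinovsky [9] used it for fractional KdV waves. For (1) with $\lambda$ prescribed, this method relies on the positivity of $\mathcal L-\lambda$, that is, on $\lambda<0$. When $p=2$, the shift $u\mapsto u+\lambda$ reverses the sign of $\lambda$, but this fails for other $p$. I know of no proof of (S1) or (S2) in full other than that of [10].

### What is new

**Theorem.** *Let $s\ge\frac12$ and $p>1$, and assume* (H). *If*
$$
\lambda>m(1)\qquad\text{or}\qquad\lambda<-\frac{m(1)}{p-1}, \tag{2}
$$
*then* (1) *has a non-constant even solution. If in addition $m\equiv1$, $s<1$ and $\lambda<0$, this solution is strictly positive.*

Each of (S1), (S2) and (S3) is a special case. The theorem removes the conditions $2\le p<4s+1$, the monotonicity of $m$, the upper bound on $|\lambda|$, and the exclusion of the higher eigenvalues. The thresholds in (2) cannot be improved in general: for $m\equiv1$, $s=\frac12$, $p=2$, non-constant solutions exist only when $|\lambda|>1$ (see [2] and [10, §8]).

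The main contribution is the proof. Existence is derived from the Sobolev embedding, Taylor's formula, and the local existence theorem for ordinary differential equations. We work at one fixed $\lambda$ and quote no theorem from degree, bifurcation or critical point theory. We do not recover the information on connected branches of solutions that [10] obtains along the way, which is not part of (S1)–(S3).

The general ideas are classical. The energy has the mountain pass geometry of Ambrosetti and Rabinowitz [1]. Bonheure, Noris and Weth [4] used a second unstable direction to pass below a constant solution in Neumann problems, working in a cone preserved by the maximum principle; see also [5]. The connectedness argument in Step 3 is that of invariant sets of descending flow [8, 11].

In our setting $\mathcal L$ need not satisfy a maximum principle, and the primitive of the nonlinearity is negative near $-\infty$, so the usual Ambrosetti–Rabinowitz condition fails. Step 1 obtains compactness instead by testing with the constant function $1$.

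## 2. Proof of existence

Integrals over $\mathbb T$ are taken with respect to $dx/2\pi$, and real numbers are identified with constant functions. Let $X$ be the space of real even functions in $H^s(\mathbb T)$. Their Fourier coefficients are real. Put
$$
Q(u,v)=\sum_n\ell(n)\hat u(n)\hat v(n),\qquad \langle u,v\rangle=Q(u,v)+\int uv .
$$
By (H), this inner product makes $X$ a Hilbert space whose norm $\|\cdot\|$ is equivalent to the $H^s$ norm. Since $s\ge\frac12$, $X$ embeds compactly in $L^q$ for every $q<\infty$.

**The energy.** Let $f(t)=\lambda t+|t|^p$ and
$$
J(u)=\frac12Q(u,u)-\frac\lambda2\int u^2-\frac1{p+1}\int|u|^pu .
$$
We have $f\in C^1(\mathbb R)$ and $|f'(t)|\le|\lambda|+p|t|^{p-1}$, so $u\mapsto f'(u)$ is continuous from $L^{p+1}$ to $L^{(p+1)/(p-1)}$. By Hölder's inequality, $J\in C^2(X)$, with
$$
J'(u)v=Q(u,v)-\int f(u)v,\qquad J''(u)(v,v)=Q(v,v)-\int f'(u)v^2 .
$$

Suppose $J'(u)=0$. The function $f(u)$ is even and lies in $L^2$. Taking $v=\cos nx$ gives $\ell(n)\hat u(n)=\widehat{f(u)}(n)$ for all $n$. Hence $u\in H^{2s}$ and $u$ solves (1).

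**The constant solutions.** These are the two zeros $a<b$ of $f$. With $r=|\lambda|^{1/(p-1)}$,
$$
\begin{array}{lllll}
\lambda>0: & a=-r, & b=0, & f'(a)=-(p-1)\lambda, & f'(b)=\lambda,\\[2pt]
\lambda<0: & a=0, & b=r, & f'(a)=\lambda, & f'(b)=(p-1)|\lambda| .
\end{array}
$$
In both cases $f<0$ on $(a,b)$ and $f>0$ outside $[a,b]$, and (2) gives
$$
f'(a)<0,\qquad f'(b)>m(1)>0. \tag{3}
$$
It remains to find a critical point of $J$ other than $a$ and $b$.

### Step 1. Compactness

*If $J(u_j)$ is bounded and $J'(u_j)\to0$, then $(u_j)$ has a convergent subsequence.*

Below, $C$ denotes constants independent of $j$ and $n$. We have $|t|\le f(t)+C$ for all real $t$, and $\int f(u_j)=-J'(u_j)1\to0$. Therefore
$$
|\hat u_j(n)|\le\int|u_j|\le C .
$$
Also $\ell(n)-\lambda\ge\frac12(\ell(n)+1)$ for all but finitely many $n$. These two facts give
$$
(p+1)J(u_j)-J'(u_j)u_j=\frac{p-1}2\sum_n(\ell(n)-\lambda)\,\hat u_j(n)^2\ \ge\ \frac{p-1}4\|u_j\|^2-C .
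$$
The left side is at most $C(1+\|u_j\|)$, so $(u_j)$ is bounded in $X$.

Along a subsequence, $u_j\to u$ weakly in $X$ and strongly in $L^2$. Since $f(u_j)$ is bounded in $L^2$,
$$
\|u_j-u\|^2=J'(u_j)(u_j-u)+\int\big(u_j+f(u_j)\big)(u_j-u)-\langle u,u_j-u\rangle\longrightarrow0 .
$$

### Step 2. A curve that goes around $b$

*There is a connected set $\Gamma\subset\{J<J(b)\}$ which contains $a$ and on which $J$ is unbounded below.*

On constants, $\frac d{dt}J(t)=-f(t)$. So $J$ increases strictly on $[a,b]$ and decreases strictly to $-\infty$ on $[b,\infty)$.

For $v=\alpha+\beta\cos x\neq0$, (3) gives
$$
J''(b)(v,v)=-f'(b)\,\alpha^2-\tfrac12\big(f'(b)-m(1)\big)\beta^2<0 .
$$
Since $J'(b)=0$, Taylor's formula shows that, for small $\varepsilon\in(0,b-a)$, we have $J<J(b)$ on the half circle
$$
A=\{\,b+\alpha+\beta\cos x:\ \alpha^2+\beta^2=\varepsilon^2,\ \beta\ge0\,\}.
$$
Take $\Gamma=[a,b-\varepsilon]\cup A\cup[b+\varepsilon,\infty)$.

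### Step 3. Steepest descent

By (3), $J''(a)(v,v)\ge\min\{1,|f'(a)|\}\,\|v\|^2$. Since $J''$ is continuous, $J$ is convex on some open ball $B\subset X$ centred at $a$. As $J'(a)=0$, convexity gives
$$
J'(u)(u-a)\ge J(u)-J(a)\ge0\qquad\text{for }u\in B. \tag{4}
$$
In particular, $B$ is disjoint from the open set $W=\{J<J(a)\}$.

Consider the equation $\dot u=-\nabla J(u)$ in $X$. Its right side is $C^1$. So each initial value has a unique maximal forward trajectory $u(\tau)$, which depends continuously on the initial value. Along it,
$$
\frac d{d\tau}J(u)=-\|\dot u\|^2,\qquad \frac d{d\tau}\|u-a\|^2=-2J'(u)(u-a).
$$
By the first identity, a trajectory that enters $W$ stays there. By the second and (4), a trajectory that enters $B$ stays there.

Hence the initial values whose trajectories meet $B$, and those whose trajectories meet $W$, form two disjoint open sets. By Step 2, both sets meet $\Gamma$. Since $\Gamma$ is connected, some $u_0\in\Gamma$ lies in neither. Its maximal trajectory, defined on $[0,T)$, satisfies
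$$
u(\tau)\notin B,\qquad J(a)\le J(u(\tau))\le J(u_0)<J(b). \tag{5}
$$

It follows that $\int_0^T\|\dot u\|^2\,d\tau\le J(b)-J(a)$. If $T$ were finite, Cauchy–Schwarz would give $\int_0^T\|\dot u\|\,d\tau<\infty$. Then $u(\tau)$ would converge as $\tau\to T$, and the trajectory could be continued. So $T=\infty$, and there are times $\tau_j$ with $\nabla J(u(\tau_j))=-\dot u(\tau_j)\to0$.

By Step 1, a subsequence of $u(\tau_j)$ converges to a critical point $u_*$. By (5), $u_*\notin B$ and $J(u_*)\le J(u_0)<J(b)$. Thus $u_*\ne a$ and $u_*\ne b$, so $u_*$ is a non-constant even solution of (1). $\qquad\blacksquare$

## 3. Proof of positivity

Let $m\equiv1$ and $\frac12\le s<1$, and let $u$ be a non-constant solution. Since $u\in H^1$ and $f\in C^1$, we have $f(u)\in H^1$. Therefore
$$
\sum_n|n|^{2s}|\hat u(n)|=\sum_n|\widehat{f(u)}(n)|<\infty .
$$
By scaling, there is $c_s>0$ such that $|n|^{2s}=c_s\int_0^\infty(2-2\cos ny)\,y^{-1-2s}\,dy$ for all $n$. Fubini's theorem then gives, for every $x$,
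$$
f(u(x))=\sum_n|n|^{2s}\hat u(n)e^{inx}=c_s\int_0^\infty\frac{2u(x)-u(x+y)-u(x-y)}{y^{1+2s}}\,dy .
$$
At a minimum point of $u$, the integrand is continuous, non-positive and not identically zero. Hence $f(\min u)<0$, which forces $\min u>a$. When $\lambda<0$ we have $a=0$. This completes the proof of the Theorem. $\qquad\blacksquare$

## 4. A complement: a priori bounds for every $p$

This section is not needed for the Theorem. For $2\le p<4s+1$, Sampedro bounds the $H^{2s}$ and $L^\infty$ norms of all solutions by a continuous function of $\lambda$ that vanishes at $0$. He conjectures that the condition $p<4s+1$ is unnecessary [10, §6]. Bounds of this kind do hold for every $p>1$.

**Proposition.** *Let $s\ge\frac12$ and $p>1$, and assume* (H). *There is $C=C(s,p,m_0)$ such that, for every $\lambda\in\mathbb R$, every solution of* (1) *satisfies*
$$
\|u\|_{L^\infty}+\|u\|_{H^{2s}}\le C\,|\lambda|^{1/(p-1)}(1+|\lambda|)^{p+1}.
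$$

*Proof.* Let $r=|\lambda|^{1/(p-1)}$, so that $r^p=|\lambda|r$. As in [10], we first integrate (1). This gives
$$
\|u\|_{L^p}^p=-\lambda\int u\le|\lambda|\,\|u\|_{L^p}.
$$
So $\|u\|_{L^p}\le r$, and hence $\|\mathcal Lu\|_{L^1}\le2|\lambda|r$. Since $\ell(n)\ge m_0|n|$,
$$
|\hat u(0)|\le r,\qquad |\hat u(n)|\le\frac{2|\lambda|r}{m_0|n|}\quad(n\ne0).
$$
The Hausdorff–Young inequality [7, Ch. IV] states that $\|u\|_{L^q}\le\big(\sum_n|\hat u(n)|^{q'}\big)^{1/q'}$ for $2\le q<\infty$, where $q'=q/(q-1)>1$. With $q=2p$ it gives $\|u\|_{L^{2p}}\le Cr(1+|\lambda|)$. Therefore
$$
\|\mathcal Lu\|_{L^2}\le|\lambda|\,\|u\|_{L^{2p}}+\|u\|_{L^{2p}}^p\le Cr(1+|\lambda|)^{p+1}.
$$
Finally, $\|u\|_{H^{2s}}\le C\big(|\hat u(0)|+\|\mathcal Lu\|_{L^2}\big)$, and $H^{2s}$ embeds in $L^\infty$. $\qquad\blacksquare$

## References

1. A. Ambrosetti and P. H. Rabinowitz, Dual variational methods in critical point theory and applications, *J. Funct. Anal.* 14 (1973), 349–381.
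2. C. J. Amick and J. F. Toland, Uniqueness and related analytic properties for the Benjamin–Ono equation – a nonlinear Neumann problem in the plane, *Acta Math.* 167 (1991), 107–126.
3. B. Barrios, J. García-Melián and A. Quaas, Periodic solutions for the one-dimensional fractional Laplacian, *J. Differential Equations* 267 (2019), 5258–5289.
4. D. Bonheure, B. Noris and T. Weth, Increasing radial solutions for Neumann problems without growth restrictions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 29 (2012); arXiv:1109.4009.
5. E. Cinti and F. Colasuonno, A nonlocal supercritical Neumann problem, arXiv:1904.02635.
6. V. M. Hur and M. A. Johnson, Stability of periodic traveling waves for nonlinear dispersive equations, *SIAM J. Math. Anal.* 47 (2015), 3528–3554.
7. Y. Katznelson, *An Introduction to Harmonic Analysis*, 3rd ed., Cambridge University Press, 2004.
8. Z. Liu and J. Sun, Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations, *J. Differential Equations* 172 (2001), 257–299.
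9. F. Natali, U. Le and D. E. Pelinovsky, New variational characterization of periodic waves in the fractional Korteweg–de Vries equation, *Nonlinearity* 33 (2020); arXiv:1907.01412.
10. J. C. Sampedro, Periodic solutions to nonlocal pseudo-differential equations. A bifurcation theoretical perspective, arXiv:2409.04253 (2024).
11. J. Sun and S. Hu, Flow-invariant sets and critical point theory, *Discrete Contin. Dyn. Syst.* 9 (2003), no. 2; doi:10.3934/dcds.2003.9.483.
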